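\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\huge \bf When are Vector Fields Hamiltonian\\[2mm] at a Critical Point?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1truecm}

The low energy behaviour of a dissipative system is decided near its states
of rest. If such a system is to be quantised by deforming a Poisson bracket
\cite{bayenetal}, it is there that the bracket is most needed.
Crehan \cite{crehan1,crehan2} showed that near a {\em non-critical} point
every vector field in $N$ dimensions is Hamiltonian in $N-1$ ways; see also
\cite{ggz}. His structures for the damped oscillator and the predator-prey
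equation are singular at the origin. We ask which critical points admit a
regular structure, and how many of the $N-1$ structures survive.

Most later work gives sufficient conditions or fixes the type of the tensor.
Hojman \cite{hojman} builds a rank 2 tensor from a symmetry and a first
integral. Avenda\~no-Camacho et al.\ \cite{acetal} extend this construction,
allow critical points, and characterise the fields $v$ which are Hamiltonian
for a tensor $v\wedge Z$. Linear fields have been classified for
{\em constant} Poisson tensors \cite{gmr,cimm}, and studied for constant Dirac
structures \cite{alishah}. For a given Poisson tensor, Ortega, Planas-Bielsa
and Ratiu \cite{opr} put the linearisation at a critical point in block
triangular form. Near a closed orbit, measure preserving systems are treated
up to a change of time in \cite{bbm}. The criteria below are necessary and
sufficient, and the tensor may be non-constant and of any rank. As far as we
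know, no such criterion was available even for linear fields.

Vector fields are smooth. Poisson tensors are $C^1$ and Hamiltonians are $C^2$
unless we say otherwise. We call $v$ {\em $r$-fold Hamiltonian} if there are
Poisson tensors $\Lambda_{(k)}$ and functions $\Phi^{(l)}$ with
\begin{equation}\label{fold}
\Lambda^{ij}_{(k)}\,\partial_j\Phi^{(l)}=\delta^l_k\,v^i,\qquad k,l=1,\ldots,r,
\end{equation}
and {\em Hamiltonian} if this holds with $r=1$. Crehan's structures satisfy
(\ref{fold}) with $r=N-1$. For a real square matrix $A$ let
$$m(A)=\dim\ker A-\dim(\ker A\cap\im A).$$
This is the number of Jordan blocks of size one with eigenvalue zero. Call $A$
{\em balanced} if it is similar to $-A$. Put $b(A)=1$ if $A$ is balanced and
$b(A)=0$ if it is not.

\begin{theorem}\label{lin}
The field $v=Ax$ is Hamiltonian near the origin if and only if
$m(A)+b(A)\ge1$. If $A$ is not nilpotent, the largest $r$ for which $v$ is
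$r$-fold Hamiltonian near the origin is exactly
$$r=m(A)+b(A).$$
This number is attained on all of $\R^N$, by compatible Poisson tensors of
degree at most one and Hamiltonians of degree at most two. The necessary
condition and the upper bound also hold for every field $v=Ax+O(|x|^3)$.
\end{theorem}

Quadratic terms change the answer, and we can say exactly how.

\begin{theorem}\label{jet}
{\rm (a)} A real matrix $A$ is the linear part of some Hamiltonian vector
field at a critical point if and only if $A$ is balanced, or its eigenvalue
$0$ has odd algebraic multiplicity, or $\dim\ker A\ge2$. The field can then be
taken to be polynomial of degree at most two.

{\rm (b)} A real invertible matrix $P$ is the linearised return map of a closed
orbit of some Hamiltonian vector field if and only if its eigenvalue $1$ has
odd algebraic multiplicity or $\dim\ker(P-I)\ge2$.
\end{theorem}

Our last theorem is nonlinear and global, and in it all objects are
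$C^\infty$.

\begin{theorem}\label{div}
Let $v$ be a vector field on a manifold $M$. Suppose that
\begin{equation}\label{hyp}
a\,\dv_\mu v+\alpha(v)=1
\end{equation}
for a constant $a$, a positive density $\mu$ and a closed one-form $\alpha$.
Then $v$ is $r$-fold Hamiltonian on $M$ if and only if there are vector fields
$Z_k$ and functions $\Phi^{(l)}$ on $M$ with
\begin{equation}\label{hoj}
[v,Z_k]=0,\qquad v\Phi^{(l)}=0,\qquad Z_k\Phi^{(l)}=\delta^l_k,
\qquad k,l=1,\ldots,r.
\end{equation}
It is $r$-fold Hamiltonian near a point, critical or not, if and only if there
are local co-ordinates $(y_1,\ldots,y_r,z)$ in which $v=w(z)\cdot\partial_z$.
\end{theorem}

Condition (\ref{hyp}) holds for every field of constant non-zero divergence,
and for every periodically forced system with the phase as a co-ordinate. It
also holds in a flow box, where we recover Crehan's theorem with $r=N-1$.

The sufficiency in Theorems \ref{lin} and \ref{div} comes from the constant
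tensors of \cite{gmr} and from Hojman's construction. What is new in those
theorems is that no other Poisson tensor can do better.

We write $(X\wedge Y)\nabla f=(Yf)X-(Xf)Y$, and recall that $X\wedge Y$ is
Poisson when $[X,Y]=0$. If $v=\Lambda\nabla\Phi$ then
\begin{equation}\label{inv}
v\Phi=0,\qquad v^l\partial_l\Lambda=(Dv)\Lambda+\Lambda(Dv)^T,
\end{equation}
so the flow preserves $\Phi$ and $\Lambda$. Our regularity is enough for this,
since the second derivatives of $\Phi$ cancel and what remains is the Jacobi
identity.

\section{The linear system}
Let $V=\R^N$. We choose linear co-ordinates in which $V=V_0\oplus V_1$ and
$A=A_0\oplus A_1$, with $A_0$ nilpotent and $A_1$ invertible. Nilpotent
matrices are balanced, so $A$ is balanced exactly when $A_1$ is. We use two
elementary facts.

\begin{itemize}
\item[(i)] If $AX=\pm XA$, or the same holds with $A^T$ in place of either
$A$, then $X=X_0\oplus X_1$ is block diagonal. To see this, iterate the
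relation until the power of $A_0$ vanishes.
\item[(ii)] If $D=EF-FE$ commutes with $F$, then $D$ is nilpotent. Indeed
$\tr D^k=\tr(D^{k-1}EF-FD^{k-1}E)=0$ for all $k\ge1$. This is Jacobson's
lemma.
\end{itemize}

The following factorisation is classical (compare \cite{williamson,gmr}). We
include a proof because we need singular matrices as well.

\begin{lemma}\label{fact}
A balanced matrix is a product $JS$ with $J$ skew and $S$ symmetric. For a
matrix similar to $B\oplus(-B^T)$, or to a nilpotent Jordan block of even
size, $J$ can be taken invertible.
\end{lemma}

\noindent{\bf Proof.} The property is preserved by similarity and by direct
sums. For $B\oplus(-B^T)$ take
$$J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&B^T\\B&0\end{pmatrix}.$$
This deals with the eigenvalues off the imaginary axis. Each remaining real
Jordan block $A$ is multiplication by $t$ on $\R[t]/(f)$, where $f=t^k$ or
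$f=(t^2+\omega^2)^k$. Let $d=\deg f$, and let $G$ be the matrix of the bilinear
form which sends $(g,h)$ to the coefficient of $t^{d-1}$ in $g(-t)h(t)$,
reduced modulo $f$. A non-zero $g$ of degree $e<d$ pairs non-trivially with
$t^{d-1-e}$, so $G$ is invertible. Also $G^T=(-1)^{d-1}G$ and $A^TG+GA=0$. For
even $d$ take $J=G^{-1}$, $S=GA$. For odd $d$ take $J=AG^{-1}$, $S=G$.
\hfill$\square$

\medskip
We can now construct the structures in Theorem \ref{lin}. Put $m=m(A)$ and
choose co-ordinates $(y_1,\ldots,y_m,z)$ in which $v=A'z\cdot\partial_z$. Take
$$\Lambda_{(k)}=v\wedge\partial_{y_k},\qquad \Phi^{(k)}=y_k,
\qquad k=1,\ldots,m.$$
If $A$ is balanced then so is $A'$. In that case write $A'=JS$, and add the
constant tensor $J$ in the variables $z$ with the Hamiltonian
$\frac12z\cdot Sz$. These $m(A)+b(A)$ pairs satisfy (\ref{fold}). The tensors
are compatible because $v$ and the $\partial_{y_k}$ commute and preserve $J$.

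For the converse we expand a Poisson tensor and a function at the origin:
\begin{equation}\label{exp}
\Lambda(x)=J+L(x)+o(|x|),\qquad \nabla\Phi(x)=\xi+Sx+o(|x|).
\end{equation}
Here $J$ is skew, $L$ is linear in $x$, and $S$ is symmetric.

\begin{lemma}\label{key}
Let the flow of $v=Ax+O(|x|^3)$ preserve $\Lambda$ and $\Phi$, and let
$\Lambda\nabla\Phi=\kappa v$ for a constant $\kappa$. Then $A^T\xi=0$, and $J$
and $S$ are block diagonal. If moreover $\xi\in\im A^T$, then $J_1S_1$ is
invertible when $\kappa\ne0$ and nilpotent when $\kappa=0$.
\end{lemma}

\noindent{\bf Proof.} Since $v$ has no quadratic terms, the two lowest orders
of the equations (\ref{inv}) give
\begin{equation}\label{low}
\begin{gathered}
A^T\xi=0,\qquad A^TS+SA=0,\qquad AJ+JA^T=0,\\
L(Ax)=AL(x)+L(x)A^T.
\end{gathered}
\end{equation}
So $J$ and $S$ are block diagonal by (i). For a covector $\eta$ define a
matrix $D_\eta$ by $D_\eta x=L(x)\eta$. The last relation in (\ref{low})
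becomes
$$D_\eta A-AD_\eta=D_{A^T\eta}.$$
Taking $\eta=\xi$ shows that $D_\xi$ commutes with $A$. If $\xi=A^T\eta$ then
also $D_\xi=D_\eta A-AD_\eta$, so $D_\xi$ is nilpotent by (ii). The linear
terms of $\Lambda\nabla\Phi=\kappa v$ read
$$JS=\kappa A-D_\xi.$$
On $V_1$ the right side is the sum of $\kappa A_1$ and a nilpotent matrix
which commutes with it. \hfill$\square$

\medskip
Suppose now that $v=Ax+O(|x|^3)$ satisfies (\ref{fold}) near the origin. Its
flow preserves every $\Lambda_{(k)}$ and every $\Phi^{(l)}$. For $c\in\R^r$
put $\Phi^c=\sum c_l\Phi^{(l)}$, so that $\Lambda_{(k)}\nabla\Phi^c=c_kv$.
Write $J^{(k)}$, $\xi^c$, $S^c$ for the coefficients in (\ref{exp}). The linear
map $c\mapsto\xi^c$ takes values in $\ker A^T$, and $m(A^T)=m(A)$. Hence
$$K=\{c:\xi^c\in\im A^T\}$$
has dimension at least $r-m(A)$.

Suppose $K\ne0$, and choose $c\in K$ and $k$ with $c_k\ne0$. By Lemma
\ref{key} the matrix $J_1^{(k)}$ is invertible. By (\ref{low}) it conjugates
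$-A_1^T$ to $A_1$. Every matrix is similar to its transpose, so $A$ is
balanced. Thus $m(A)+b(A)\ge1$ whenever $v$ is Hamiltonian.

Suppose $\dim K\ge2$, and keep the same $k$. There is a non-zero $c'\in K$
with $c'_k=0$. Applying Lemma \ref{key} to an index $l$ with $c'_l\ne0$, we
see that $S_1^{c'}$ is invertible. Applying it to the index $k$, we see that
$J_1^{(k)}S_1^{c'}$ is nilpotent. A product of invertible matrices is
nilpotent only if $V_1=0$.

So for non-nilpotent $A$ we have $r-m(A)\le\dim K\le b(A)$. This proves
Theorem \ref{lin}.

\section{The linearised system}
Here we prove Theorem \ref{jet}(a). Let $v=\Lambda\nabla\Phi=Ax+O(|x|^2)$, and
expand as in (\ref{exp}). The last relation in (\ref{low}) may now fail, but
we still have
$$J\xi=0,\qquad Ax=JSx+L(x)\xi,\qquad AJ+JA^T=0.$$
By (i), $W=\im J=W_0\oplus W_1$ with $W_i=\im J_i$. Both summands have even
dimension. The space $W$ is invariant under $A$, and $J$ is a non-degenerate
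invariant bivector on it, so $A|_W$ is balanced.

The annihilator of $W$ is $\mathfrak g=\ker J$. It is the transverse Lie
algebra of \cite{weinstein1}, with the bracket defined by
$[\beta,\gamma]\cdot x=\beta\cdot L(x)\gamma$. To check this for a $C^1$
tensor, write the Jacobi identity for constant covectors as
$$\eta\cdot\Lambda\,\nabla(\beta\cdot\Lambda\gamma)+\text{cyclic}=0 .$$
At $x=0$, with $\beta,\gamma\in\mathfrak g$ and $\eta$ arbitrary, it gives
$[\beta,\gamma]\in\mathfrak g$. If $\eta\in\mathfrak g$ as well, then
$\eta\cdot\Lambda(x)=\eta\cdot L(x)+o(|x|)$, and the terms of first order give
the Jacobi identity of $\mathfrak g$. Now $\xi\in\mathfrak g$, and the formula
for $Ax$ gives
$$A^T\beta=[\beta,\xi],\qquad\beta\in\mathfrak g .$$
This is the block form of \cite{opr}. In particular $A^T\xi=0$. There are two
cases.

Suppose that $\xi=A^T\eta=[\eta,\xi]$ for some $\eta\in\mathfrak g$. Then
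$\ad\xi=[\ad\eta,\ad\xi]$ is nilpotent by (ii). So $A$ is nilpotent on $V/W$,
and $V_1\subset W$. Thus $A_1$ is the invertible part of the balanced matrix
$A|_W$, and $A$ is balanced.

Otherwise $\xi$ lies in the kernel of $A^T|_{\mathfrak g}$ but not in its
image. Then the nilpotent map induced by $A$ on $V_0/W_0$ has a Jordan block
of size one. If $\dim\ker A<2$, then $V_0$ is a single block, and so is its
quotient $V_0/W_0$. This quotient therefore has dimension one, and
$\dim V_0=\dim W_0+1$ is odd. The condition in Theorem \ref{jet}(a) is thus
necessary.

Balanced matrices are realised by Lemma \ref{fact}. To realise the others we
first find a subspace which can play the role of $W$.

\begin{lemma}\label{sub}
If $\dim V_0$ is odd or $\dim\ker A\ge2$, there is an invariant subspace $W$
with the following two properties. First, $A|_W=JS$ with $J$ skew and
invertible and $S$ symmetric. Second, the map induced on $V/W$ has a Jordan
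block of size one with eigenvalue zero.
\end{lemma}

\noindent{\bf Proof.} Suppose there is a vector $f\notin AV$ with
$A^{2k}f\ne0$ and $A^{2k+1}f=0$ for some $k\ge0$. Let $W$ be spanned by
$Af,\ldots,A^{2k}f$. It is zero or a block of even size, so Lemma \ref{fact}
applies. In $V/W$ the class of $f$ lies in the kernel of $A$. It does not lie
in the image, because $W\subset AV$.

If $A_0$ has a block of odd size, its generator is such an $f$. If not, $A_0$
has at least two blocks, of even sizes $p\ge q$, with generators $e$ and $e'$.
For $p>q$ take $f=e'+A^{p-q-1}e$, which satisfies $A^qf\ne0$ and $A^{q+1}f=0$.
For $p=q$ let $W$ be spanned by all $A^je$ and $A^je'$ with $j\ge1$. Then
$A|_W$ consists of two equal nilpotent blocks, so it is similar to a matrix
$B\oplus(-B^T)$. The class of $e$ gives the block of size one in $V/W$.
\hfill$\square$

\medskip
By Lemma \ref{sub} there are linear co-ordinates $(u,y,z)$, with $y\in\R$ and
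$W=\{y=z=0\}$, in which
$$A(u,y,z)=(JSu+cy+Cz,\ 0,\ Bz)$$
for a vector $c$ and matrices $B,C$. With $J$ acting in the variables $u$, put
\begin{equation}\label{model}
\Lambda=J+(Bz\cdot\partial_z)\wedge\partial_y,\qquad
\Phi=y+\tfrac12u\cdot Su+u\cdot J^{-1}(cy+Cz).
\end{equation}
This $\Lambda$ is a sum of Poisson tensors in separate variables, so it is
Poisson. The equations of motion are
\begin{eqnarray*}
\dot u&=&JSu+cy+Cz\\
\dot y&=&-u\cdot J^{-1}CBz\\
\dot z&=&(1+u\cdot J^{-1}c)\,Bz .
\end{eqnarray*}
Their linear part is $A$, which proves Theorem \ref{jet}(a).

The two classifications differ. For example
$$\Lambda=\partial_q\wedge\partial_p-z\,\partial_z\wedge\partial_y,\qquad
\Phi=y+\tfrac12p^2-qy$$
give the Hamiltonian system
$$\dot q=p,\qquad\dot p=y,\qquad\dot y=0,\qquad\dot z=-z+qz .$$
Its linear part has a nilpotent block of size three and the eigenvalue $-1$,
so $m(A)=b(A)=0$. Hence {\em the linearisation of a Hamiltonian system need
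not be Hamiltonian for any Poisson tensor}. Four is the least dimension in
which this happens. Indeed if $N\le3$ and $A$ is not balanced then
$\dim V_0\le2$, and the condition of Theorem \ref{jet}(a) forces $m(A)\ge1$.

\section{The closed orbit}
Next we prove Theorem \ref{jet}(b). Let $p$ lie on a closed orbit of
$v=\Lambda\nabla\Phi$. Let $T$ be the derivative at $p$ of the flow over one
period, acting on the tangent space $V$. The linearised return map $P$ is the
map induced by $T$ on $V/\R v(p)$. With $J=\Lambda(p)$ and
$\xi=\nabla\Phi(p)$ we have
$$TJT^T=J,\qquad T^T\xi=\xi,\qquad J\xi=v(p)\ne0 .$$
So $W=\im J$ contains $v(p)$, and $T|_W$ is symplectic. The covector $\xi$
vanishes on $v(p)$. It does not vanish on $W$, because
$\xi\cdot J\eta=-\eta\cdot v(p)$. It therefore descends to a $P$-invariant
covector which is non-zero on $\overline W=W/\R v(p)$. In particular $1$ is an
eigenvalue of $P$.

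Suppose that its generalised eigenspace $U$ is a single Jordan block. The
covector $\xi$ vanishes on the image of $P-I$, which contains the other
primary components of $P$. So $\xi$ is non-zero on $\overline W\cap U$. Every
proper invariant subspace of $U$ lies in $(P-I)U$, and therefore
$U\subset\overline W$. The eigenvalue $1$ of the symplectic map $T|_W$ has
even algebraic multiplicity, and $\dim U$ is one less. Thus $\dim U$ is odd.

Conversely let $P$ satisfy the condition of the theorem. Write
$P=e^A\oplus P_1$, where $A$ is nilpotent and $1$ is not an eigenvalue of
$P_1$. The matrices $A$ and $e^A$ have Jordan blocks of the same sizes, so
Lemma \ref{sub} applies to $A$. To the variables $x=(u,y,z)$ of (\ref{model})
add $\theta\in\R$ and a vector $\zeta$ on which $P_1$ acts, and identify
$(\theta+1,x,\zeta)$ with $(\theta,x,P_1\zeta)$. Keep the Hamiltonian of
(\ref{model}), and take
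$$\Lambda=J+(\partial_\theta+Bz\cdot\partial_z)\wedge\partial_y .$$
Both are well defined on the quotient, and $\Lambda$ is Poisson. The equations
for $x$ are unchanged, while $\dot\theta=1+u\cdot J^{-1}c$ and $\dot\zeta=0$.
So $\{x=0,\ \zeta=0\}$ is a closed orbit of period one. Since $\dot x=0$ at
$x=0$, the variation of the return time does not affect the derivative of the
return map. This derivative is $e^A\oplus P_1=P$.

\section{The uniformly dissipative system}
We turn to Theorem \ref{div}. If (\ref{hoj}) holds, then Hojman's tensors
$\Lambda_{(k)}=v\wedge Z_k$ satisfy (\ref{fold}).

For the converse put $\sigma(X)=a\,\dv_\mu X+\alpha(X)$, so that
$\sigma(v)=1$. Since $\alpha$ is closed,
$$\sigma([X,Y])=X\sigma(Y)-Y\sigma(X).$$
Given (\ref{fold}), define $Z_kf=\sigma(\Lambda_{(k)}\nabla f)$. The second
derivatives of $f$ cancel by skew symmetry, so $Z_k$ is a vector field. For
$a=1$ and $\alpha=0$ it is, up to sign, the modular vector field of
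\cite{weinstein2}. We have $v\Phi^{(l)}=0$ by (\ref{inv}), and
$$Z_k\Phi^{(l)}=\sigma(\delta^l_kv)=\delta^l_k .$$
The flow of $v$ preserves $\Lambda_{(k)}$, so $X=\Lambda_{(k)}\nabla f$
satisfies $[v,X]=\Lambda_{(k)}\nabla(vf)$. Hence
$$Z_k(vf)=\sigma([v,X])=v\sigma(X)-X\sigma(v)=v(Z_kf).$$
This proves (\ref{hoj}).

For the local statement, let (\ref{hoj}) hold near $p$. The common level set
$\Sigma$ of the $\Phi^{(l)}$ through $p$ is a submanifold of codimension $r$,
and $v$ is tangent to it. Let $\varphi^k_t$ be the flow of $Z_k$. The map
$$(y,z)\mapsto\varphi^1_{y_1}\circ\cdots\circ\varphi^r_{y_r}(z),
\qquad z\in\Sigma,$$
is a diffeomorphism near $(0,p)$, because $Z_k\Phi^{(l)}=\delta^l_k$. Each
$\varphi^k_t$ commutes with the flow of $v$. So in these co-ordinates
$v=w(z)\cdot\partial_z$, where $w=v|_\Sigma$. Conversely, in such co-ordinates
(\ref{hoj}) holds with $Z_k=\partial_{y_k}$ and $\Phi^{(l)}=y_l$. This
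completes the proof of Theorem \ref{div}.

For tensors of rank at most two, the divergence need not be constant. Such a
tensor remains Poisson when multiplied by a function \cite{acetal}. If
$f=\dv_\mu v$ is non-zero at $p$, then $v/f$ has divergence one for the
density $|f|\mu$. So $v$ is $r$-fold Hamiltonian near $p$, with smooth
Hamiltonians and smooth tensors of rank at most two, exactly when
$$v=g(y,z)\,w(z)\cdot\partial_z,\qquad g\ne0,\quad y\in\R^r,$$
in some co-ordinates. This special case is a form of Kupka's phenomenon for
singular foliations \cite{kupka}. Theorem \ref{div} shows that under
(\ref{hyp}) tensors of higher rank give no further Hamiltonian fields.

\section{The predator-prey equation and damped oscillators}
The system $\dot x=x(b-y)$, $\dot y=y(x-a)$, with constants $a,b\ge0$, is
shown in \cite{crehan2} to be Hamiltonian on the open quadrant. Its linear
part at the origin has the eigenvalues $b$ and $-a$. By Theorem \ref{jet} it
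can be Hamiltonian near the origin only if $a=b$ or $ab=0$. In these cases it
is Hamiltonian on the whole plane. With $\dot x=\lambda\,\partial_y\Phi$ and
$\dot y=-\lambda\,\partial_x\Phi$, direct substitution verifies the following
choices.
$$\begin{array}{lll}
a=b>0:\quad&\Phi=xy\,e^{-(x+y)/a},\quad&\lambda=a\,e^{(x+y)/a},\\
a=0<b:&\Phi=y\,e^{-(x+y)/b},&\lambda=bx\,e^{(x+y)/b},\\
b=0<a:&\Phi=x\,e^{-(x+y)/a},&\lambda=ay\,e^{(x+y)/a},\\
a=b=0:&\Phi=x+y,&\lambda=-xy.
\end{array}$$

Now consider the oscillators $\ddot x+C\dot x+Kx=0$ on $\R^d$, with $K$
symmetric and $\tr C\ne0$. Here $A(x,u)=(u,-Kx-Cu)$ has non-zero trace, so it
is neither balanced nor nilpotent. Its kernel consists of the vectors $(x,0)$
with $Kx=0$. Such a vector lies in $\im A$ exactly when $Cx$ is orthogonal to
$\ker K$. By Theorem \ref{lin}, the largest $r$ in (\ref{fold}) near the state
of rest is the rank of the bilinear form $C$ restricted to $\ker K$.

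For the damped harmonic oscillator this rank is zero, so the singularities
found in \cite{crehan2} cannot be avoided. For a free particle with friction,
$\dot x=u$, $\dot u=-\kappa u$, the rank is one, and we may take
$\Lambda=u\,\partial_x\wedge\partial_u$ and $\Phi=u+\kappa x$.

The nonlinear system $\ddot x+\kappa\dot x+\nabla U(x)=0$, with $\kappa\ne0$,
has constant divergence $-\kappa d$. By Theorem \ref{div}, any critical point
near which it has a smooth Hamiltonian structure lies on a curve of critical
points. So it has no such structure near an isolated equilibrium, however
degenerate the potential may be.

\section{Discussion}
At a critical point the universal count $N-1$ is replaced, for a non-nilpotent
linear field, by $m(A)+b(A)$. We have also found all linear parts and all
linearised return maps which a Hamiltonian flow can have, and have shown that
Hojman's construction accounts for every Hamiltonian field of constant
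non-zero divergence.

The structures in Theorem \ref{lin} are easy to quantise. The constant one
has the Moyal product \cite{bayenetal}. For $v\wedge\partial_y$ the Moyal
formula can be used with the commuting derivations $v$ and $\partial_y$ in
place of the partial derivatives. The series terminates on polynomials and
gives $f*y-y*f=i\hbar\,vf$ with no corrections. Thus every linear flow that is
Hamiltonian near the origin has a global $*$-product under which it evolves
exactly by the Heisenberg equation. For the other linear flows the obstruction
is already classical.

Two questions remain open. For nilpotent $A$, Theorem \ref{lin} shows that
$Ax$ is Hamiltonian but does not give the largest $r$. For a general nonlinear
field, Theorem \ref{jet} gives the strongest necessary condition that can be
read from the linear part, but it does not decide whether that particular
field is Hamiltonian. The four dimensional example of Section 2 shows that the
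answer can depend on the quadratic terms.

\end{document}
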